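\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\myQED}{\mbox{}\hfill{$\Box$}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Capacity of Resistive Random-Access Memory Channels with Independent Selector Failures: A Sharp Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic capacity is determined for an $N\times N$ resistive random-access memory (ReRAM) array whose selectors fail independently with probability $\mu$. Sneak paths of every length are included, and the input distribution is unrestricted. With ideal hard reading, the capacity is within absolute constant factors of $(N/\sqrt{\mu})\log(N\sqrt{\mu})$ for all $4/N^2\le\mu\le1$. When $\mu\to0$ and $N^2\mu\to\infty$, the ratio of the two tends to an explicit constant $\kappa\approx1.0176$. This capacity is achieved within a single array by independent and identically distributed (i.i.d.) inputs whose density is slightly above the percolation threshold of the sneak paths. The converse rests on an extremal bound for directed percolation, which is proved by an area theorem for a monomer--dimer system. For soft reading in Gaussian noise, the capacity per cell over all inputs is shown to converge to that of a cell that always has a sneak path.
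\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{esistive} random-access memory (ReRAM) owes its density to the crossbar layout, which also lets the read current bypass the selected cell along ``sneak paths.'' Without countermeasures the loss is severe. Sotiriadis \cite{Sot} showed that an $N\times N$ crossbar of ideal switches has capacity only $(2+o(1))N\log N$. Cassuto \emph{et al.} \cite{CKY} characterized the arrays that are free of sneak paths and constructed codes for them. Multi-layer arrays are treated in \cite{RDK}, and recent constrained codes in \cite{KBH}. The usual hardware remedy is a selector in series with each cell, but selectors can fail. Ben-Hur and Cassuto \cite{Ben} and Chen \emph{et al.} \cite{CSD} designed detectors for arrays in which each selector fails independently with probability $\mu$. Rate bounds for this model under treating-interference-as-noise (TIN) decoding appear in \cite{SongTIN}.

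Less is known about optimal decoding. The closest work is that of Song, Cai, Li, and Immink \cite{SCLI}, who found the maximum achievable rate by mutual information spectrum analysis; see \cite{SongFL} for finite lengths. Their analysis has three restrictions: the inputs are independent and identically distributed (i.i.d.), the number of selector failures (SFs) stays bounded as the array grows, and sneak paths have length 3. They point out that a capacity theorem requires a converse for non-i.i.d. inputs. They also remark that, under independent SFs, their rate falls to that of a cell that always has a sneak path. This rate is zero if the reader cannot tell a sneak path from a stored 1. It therefore does not say how much a large array stores, or how much is gained by making selectors more reliable.

The difficulty lies in the converse. The data array is the graph on which sneak currents percolate, and the encoder may choose any graph. One has to show that no choice avoids sneak paths better than a random one, once the information carried by the choice is taken into account.

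In this paper we treat independent SFs, sneak paths of all lengths, and arbitrary inputs. For hard reading we prove that the capacity per array is
\begin{equation}
(\kappa+o(1))\frac{N}{\sqrt\mu}\log(N\sqrt\mu),\qquad
\kappa=\max_{0<\theta<1}\,(1-\theta^2)\sqrt{\frac{-\log(1-\theta)}{\theta}}\approx1.0176,
\label{eq:kappa}
\end{equation}
as $\mu\to0$ and $N^2\mu\to\infty$. The same order of growth holds for all $4/N^2\le\mu\le1$, that is, from a few SFs per array up to the selector-free crossbar of \cite{Sot}. The consequences for design are as follows.
\begin{itemize}
\item \emph{Selector reliability:} If $K=N^2\mu$ is the mean number of SFs, the capacity per cell is asymptotic to $\kappa\log K/(2\sqrt K)$. Up to the logarithm, doubling the capacity requires selectors that fail four times less often.
\item \emph{Data shaping:} I.i.d. shaping with a fraction of about $1.0376/\sqrt K$ of ones is asymptotically optimal. Constrained coding cannot improve the leading term.
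\item \emph{Single- and across-array coding:} Both attain (\ref{eq:kappa}). The diversity gain found in \cite{SCLI} has no first-order counterpart here.
\item \emph{Joint detection:} TIN decoding across arrays attains (\ref{eq:kappa}) with $1$ in place of $\kappa$. Asymptotically it loses less than $2\%$.
\end{itemize}

The proofs draw on several earlier ideas. Lemma~\ref{lem:count} is a directed counterpart of the sampling lemma of Karger, Klein, and Tarjan \cite{KKT}. It uses the fact that a matching with no alternating cycle is determined by its vertex set \cite{GHL}. The factor $1-\theta^2$ is familiar from Karp's analysis of reachability in random digraphs \cite{Karp}. For the converse we must show, roughly, that a row that reaches far is connected to a neighboring column that is reached from far. Results of this kind are known for undirected percolation \cite{Hut} and for random digraphs on expanders \cite{ABS}; see also \cite{HP}. Our graphs need not be expanders, and their edges conduct asymmetrically. We instead regard the SFs as a planted matching \cite{MMX,DWXY} and compare exact with noisy observation of it, in the manner of the area theorem of coding theory \cite{MMU}. The noisy problem is a monomer--dimer system \cite{HL}, for which we use the path tree of Godsil \cite{God} and the correlation decay argument of Bayati \emph{et al.} \cite{BGKNT}.

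Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:order} establishes the order of growth. Sections~\ref{sec:ach} and~\ref{sec:conv} prove the two halves of (\ref{eq:kappa}), and Section~\ref{sec:end} concludes.

\section{Sneak Path Model}\label{sec:model}

A data array $x\in\{0,1\}^{N\times N}$ is stored by putting cell $(m,n)$ in the low-resistance state if $x_{m,n}=1$ and in the high-resistance state otherwise. Rows and columns are both called \emph{lines}. We identify $x$ with the bipartite graph on the $2N$ lines whose \emph{edges} are the cells storing 1.

Each cell has a diode selector, which fails with probability $\mu\in(0,1]$ independently of the data and of the other selectors. The SF pattern is unknown to both the encoder and the decoder. An edge whose selector has failed is a \emph{failed edge} (an active SF in \cite{SCLI}). Every edge gives a \emph{forward arc} from its row to its column. A failed edge also gives a \emph{reverse arc} from its column to its row.

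\begin{definition}\label{def:sp}
A \emph{sneak path} for cell $(m,n)$ is a simple directed path
\[
m\to j_1\to i_1\to\cdots\to j_k\to i_k\to n,\qquad k\ge1,
\]
from row $m$ to column $n$. An edge with no sneak path is \emph{exposed}.
\end{definition}

Three properties follow from the definition.
\begin{itemize}
\item[P1)] A sneak path for $(m,n)$ does not use cell $(m,n)$.
\item[P2)] Every edge of a sneak path shares a line with a failed edge of that path.
\item[P3)] Adding edges or SFs never destroys a sneak path.
\end{itemize}

We consider two ways of reading. \emph{Hard reading} returns $b_{m,n}=1$ if there is a directed path from row $m$ to column $n$, and $b_{m,n}=0$ otherwise. This is the behavior of a crossbar of ideal switches and diodes, and for $\mu=1$ it is the model of \cite{Sot,CKY}. \emph{Soft reading} returns, as in \cite{SCLI},
\begin{equation}
y_{m,n}=z_{m,n}+\begin{cases}
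R_1,& x_{m,n}=1,\\
R_0',& x_{m,n}=0,\ b_{m,n}=1,\\
R_0,& b_{m,n}=0,
\end{cases}\label{eq:soft}
\end{equation}
where $R_1\le R_0'<R_0$ and the $z_{m,n}$ are i.i.d. $\mathcal N(0,\sigma^2)$. Put $\gamma'=(R_0'-R_1)/(2\sigma)$. Let $C_{0.5}(\gamma')$ be the capacity of the channel with inputs $\pm\gamma'$ and standard Gaussian noise.

It is customary to keep only the case $k=1$ of Definition~\ref{def:sp}. With independent SFs and unrestricted inputs, an encoder can exploit this truncation.

\begin{example}[Truncation to Length 3]\label{ex:trunc}
Fix $\mu$, let $N$ be even, and store
\[
x=\begin{pmatrix}A&I\\ I&0\end{pmatrix},
\]
where $I$ is the identity and $A$ is an arbitrary binary matrix of order $N/2$. Cell $(N/2+m,N/2+n)$ has a sneak path of length 3 exactly when $A_{n,m}=1$ and the selector of $(n,m)$ fails. In the truncated model, the lower right block is thus the output of a memoryless channel with input $A^{\mathsf T}$, whose capacity is positive and independent of $R_1$. The truncated model therefore has capacity $\Theta(N^2)$ under hard reading. Under soft reading its capacity per cell exceeds $C_{0.5}(\gamma')$ when $R_1$ is close to $R_0'$. By Theorems~\ref{thm:order} and~\ref{thm:soft}, both effects disappear when longer paths are counted.
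\end{example}

\section{ReRAM Channel and Main Results}\label{sec:main}

Logarithms are natural. We write $X$, $B$, and $Y$ for the random data array and its hard and soft readbacks. Throughout,
\[
d=1/\sqrt\mu,\qquad L=N\sqrt\mu,\qquad\text{so that}\qquad Nd=N^2/L=L/\mu .
\]

\begin{definition}
The hard- and soft-reading capacities per array are
\[
\mathcal C(N,\mu)=\max_{P_X}I(X;B),\qquad \mathcal C_{\rm s}(N,\mu)=\max_{P_X}I(X;Y),
\]
where $P_X$ ranges over all distributions on $\{0,1\}^{N\times N}$.
\end{definition}

These are the operational capacities of across-array coding, because different arrays have independent SF patterns. They also bound single-array coding. By Fano's inequality, a code of $M$ arrays with error probability $P_e$ under hard reading satisfies $(1-P_e)\log M\le\mathcal C(N,\mu)+\log2$.

\begin{theorem}[Square-Root Law]\label{thm:order}
For all $N$ and all $4/N^2\le\mu\le1$,
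\[
\frac12\,\frac{N}{\sqrt\mu}\log(N\sqrt\mu)\ \le\ \mathcal C(N,\mu)\ \le\ 19\,\frac{N}{\sqrt\mu}\log(N\sqrt\mu).
\]
\end{theorem}

\begin{theorem}[Asymptotic Capacity]\label{thm:sharp}
Let $\mu\to0$ and $N^2\mu\to\infty$, at arbitrary relative speeds. With $\kappa$ as in (\ref{eq:kappa}),
\[
\mathcal C(N,\mu)=(\kappa+o(1))\frac{N}{\sqrt\mu}\log(N\sqrt\mu).
\]
This value is achieved by i.i.d. inputs, and by single-array codes whose error probability tends to zero.
\end{theorem}

To interpret $\kappa$, store ones independently with probability $q=\sqrt c/L$. A failed edge then feeds about $c$ other failed edges on average. For $c>1$ the sneak current percolates, with survival probability $\theta(c)$ equal to the positive root of $\theta=1-e^{-c\theta}$. A cell is lost when both its row and its column percolate, and each remaining cell carries about $q\log L$ nats. Accordingly,
\begin{equation}
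\kappa=\max_{c>1}\sqrt c\,\bigl(1-\theta(c)^2\bigr).\label{eq:kappac}
\end{equation}
Numerically, the maximum is at $c\approx1.0766$, where $\theta\approx0.139$. An optimal code thus crosses the percolation threshold and gives up about $1.9\%$ of the cells.

\begin{theorem}[Soft Reading]\label{thm:soft}
For all parameters,
\begin{equation}
\mathcal C_{\rm s}(N,\mu)\le N^2C_{0.5}(\gamma')+\mathcal C(N,\mu).\label{eq:softub}
\end{equation}
For fixed resistances and noise level, $\mathcal C_{\rm s}(N,\mu)/N^2\to C_{0.5}(\gamma')$ whenever $N^2\mu\to\infty$.
\end{theorem}

\emph{Proof:} We have $I(X;Y)\le I(X;B)+I(X;Y|B)$. Given $B$, the channel (\ref{eq:soft}) acts independently on the cells, and each cell has capacity at most $C_{0.5}(\gamma')$. This proves (\ref{eq:softub}). By Theorem~\ref{thm:order}, $\mathcal C(N,\mu)/N^2\le19(\log L)/L\to0$.

For the lower bound, which was observed in \cite{SCLI}, let $X$ be uniform. With probability tending to one, row $m$ and column $n$ each have at least $N/3$ ones outside $(m,n)$. Given this, $(m,n)$ has no sneak path with probability at most $(1-\mu/2)^{N^2/9}\to0$. By P1, the presence of a sneak path is independent of $X_{m,n}$. Hence $I(X;Y)\ge\sum_{m,n}I(X_{m,n};Y_{m,n})=N^2(C_{0.5}(\gamma')-o(1))$. \myQED

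The second term of (\ref{eq:softub}) cannot be improved in general. If $R_0-R_0'\ge4\sigma\sqrt{\log N}$, thresholding $Y$ recovers all of $B$ with probability tending to one, so the single-array codes of Theorem~\ref{thm:sharp} still work. If in addition $R_0'=R_1$, then $\mathcal C_{\rm s}$ has the asymptotics (\ref{eq:kappa}).

\section{Exposed Edge Analysis\\ (Proof of Theorem~\ref{thm:order})}\label{sec:order}

We show that $B$ is determined by $O(Nd)$ edges on average, whatever the data. This suffices because every random set $A$ of cells satisfies
\begin{equation}
H(A)\le\E|A|\log L+Nd.\label{eq:sparse}
\end{equation}
Indeed, $H(A)$ is at most the cross-entropy with the distribution $L^{-|A|}(1+1/L)^{-N^2}$.

For a multiset $S$ of edges, let $S_e$ be the multiplicity of $e$ and let $\partial S$ be the vector of degrees of the $2N$ lines.

\begin{lemma}\label{lem:cycle}
Let $S,S'$ be multisets of edges of a graph, with $\partial S=\partial S'$ and $S_e>S'_e$. If all edges of $S$ are failed, then $e$ has a sneak path in that graph.
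\end{lemma}

\emph{Proof:} Cancel common edges. Orient what remains of $S$ from columns to rows, and what remains of $S'$ from rows to columns. Every line has equal in- and out-degree, so the reverse arc of $e$ lies on a simple directed cycle. No edge occurs in both directions, so the cycle has length at least 4. Deleting $e$ from it leaves a sneak path. \myQED

Fix $x$. Independently of the SFs, \emph{retain} each edge with probability $s\in(0,1]$. Let $p_e(\mu,s)$ be the probability that $e$ has no sneak path all of whose edges are failed or retained. By P3, it is nonincreasing in $\mu$ and in $s$.

\begin{lemma}[Few Exposed Edges]\label{lem:count}
Let $\min\{1,\mu/s\}\le\alpha\le1$. If a set $G$ of edges of $x$ lies in at most $\alpha N$ rows, or in at most $\alpha N$ columns, then
\[
\sum_{e\in G}p_e(\mu,s)\le7N\sqrt{\frac{\alpha}{s\mu}}.
\]
\end{lemma}

\emph{Proof:} Condition on the graph $x'$ of edges that are failed or retained. Its edges are failed independently with probability $\mu'=\mu/(\mu+s-\mu s)\le\min\{1,\mu/s\}$. Let $T$ be the set of failed edges in $G$ that are exposed in $x'$.

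Call a subset of $G\cap x'$ \emph{rigid} if no other subset of $x'$ has the same degree vector. Rigidity depends only on $x'$, and by Lemma~\ref{lem:cycle} every subset of $T$ is rigid. The number of rigid sets of size $k$ is at most the number of degree vectors, which is at most $\binom{N_1+k-1}{k}\binom{N+k-1}{k}$ with $N_1=\lfloor\alpha N\rfloor$. Put $z_1=\frac12\sqrt{\mu'/\alpha}$ and $z_2=\frac12\sqrt{\mu'\alpha}$. Both are at most $1/2$, and $z_1z_2=\mu'/4$. Therefore
\begin{align*}
\E\bigl[(5/4)^{|T|}\,\big|\,x'\bigr]
&=\sum_{T_0}4^{-|T_0|}\Pr(T_0\subseteq T\,|\,x')\\
&\le\sum_{k\ge0}\binom{N_1+k-1}{k}\binom{N+k-1}{k}(z_1z_2)^k
\le(1-z_1)^{-N_1}(1-z_2)^{-N}.
\end{align*}
Since $-\log(1-z)\le1.4z$ on $[0,1/2]$, Jensen's inequality gives
\[
\E\bigl[|T|\,\big|\,x'\bigr]\le\frac{1.4N\sqrt{\alpha\mu'}}{\log(5/4)}\le7N\sqrt{\alpha\mu/s}.
\]
Finally, $\E|T|=\mu\sum_{e\in G}p_e(\mu,s)$ by P1. \myQED

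Give the cells i.i.d. uniform labels in $[0,1]$, independent of everything else. Call an edge \emph{needed} if it has no sneak path consisting of failed edges and edges of smaller label. Then
\begin{equation}
\Pr(e\text{ is needed})=\int_0^1p_e(\mu,s)\,ds.\label{eq:needed}
\end{equation}
Let $F$ be a spanning forest of the graph of failed edges, chosen by a fixed rule, so that $|F|\le2N$. For a set $A$ of edges, let $\mathcal D(F,A)$ be the digraph with both arcs of every edge in $F$ and the forward arc of every edge in $A$. An edge is \emph{generated} if $\mathcal D(F,A)$ has a path from its row to its column. The two lines of any failed edge are joined in both directions through $F$. Hence, if all edges of $x$ are generated, $B$ is the row-to-column reachability matrix of $\mathcal D(F,A)$.

\emph{Proof of Theorem~\ref{thm:order}:} Let $A$ be the set of needed edges. By induction on the label, every edge is generated, so $B$ is a function of $(F,A)$. By (\ref{eq:needed}) and Lemma~\ref{lem:count} with $\alpha=1$, we have $\E|A|\le14Nd$ for every $x$. Since $L\ge2$, (\ref{eq:sparse}) gives, for every input distribution,
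\[
I(X;B)\le H(F)+H(A)\le16Nd\log L+2Nd\le19Nd\log L.
\]

For the lower bound, let $X$ be i.i.d. Bernoulli$(q)$ with $q=\sqrt c/L$ and $0<c<1$. Counting paths gives
\begin{equation}
\Pr(B_{m,n}=1)\le\sum_{k\ge0}N^{2k}q^{2k+1}\mu^k=\frac{q}{1-c}.\label{eq:paths}
\end{equation}
Since $B_{m,n}=0$ implies $X_{m,n}=0$, we have $H(X_{m,n}|B_{m,n})\le q\log2/(1-c)$. Thus
\begin{equation}
I(X;B)\ge\sum_{m,n}I(X_{m,n};B_{m,n})\ge N^2q\left(\log\frac1q+1-q-\frac{\log2}{1-c}\right).\label{eq:tin}
\end{equation}
For $c=1/4$ we have $q\le1/4$, and the right side is at least $\frac12Nd\log L$. \myQED

The middle term of (\ref{eq:tin}) is the rate of TIN decoding across arrays. Letting $L\to\infty$ and then $c\uparrow1$ shows that TIN decoding attains $(1-o(1))Nd\log L$.

\section{Mutual Information Spectrum Analysis\\ (Achievability in Theorem~\ref{thm:sharp})}\label{sec:ach}

Fix $c>1$ and let $X$ be i.i.d. Bernoulli$(q)$ with $q=\sqrt c/L$. Limits are taken as in Theorem~\ref{thm:sharp}.

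\begin{lemma}[Asymptotic Sneak Path Rate]\label{lem:rate}
For every $\epsilon>0$, with probability tending to one, at most $(\theta(c)^2+\epsilon)N^2$ cells have a sneak path.
\end{lemma}

\emph{Proof:} Call a row \emph{$r$-deep} if a simple directed path with $2r$ arcs starts at it, and a column $r$-deep if such a path ends at it. Transposing the array reverses all arcs, so the two events have the same probability $\pi_r$, with $\pi_0=1$.

Let $Q$ count the columns at which a simple path starts that has $2r+1$ arcs and avoids row $m$. Then $Q$ is independent of the cells of row $m$, and $\E Q\le N^2q\mu\pi_r=c\pi_r/q$. By Jensen's inequality,
\[
\pi_{r+1}=1-\E(1-q)^Q\le1-(1-q)^{c\pi_r/q}.
\]
Hence $\limsup\pi_r\le\vartheta_r$, where $\vartheta_0=1$ and $\vartheta_{r+1}=1-e^{-c\vartheta_r}$. The sequence $\vartheta_r$ decreases to $\theta(c)$.

Now fix $r$ and two rows $m\ne m'$. The van den Berg--Kesten inequality \cite{BK} states that two increasing events of independent bits occur with disjoint witnesses with probability at most the product of their probabilities. So the probability that $m$ and $m'$ are $r$-deep through paths with no common line is at most $\pi_r^2$. If the paths do meet, there are two cases. In the first, the path from $m$ contains $m'$, which has probability at most $rc^r/N$. In the second, an initial segment of the path from $m'$ ends on the path from $m$ and is otherwise disjoint from it. The expected number of paths from $m$ is at most $c^r$. The expected number of segments with $k$ reverse arcs is at most $qc^k$ for a prescribed final column and $c^k/N$ for a prescribed final row. So this case has probability $O(q+1/N)$.

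The fraction of $r$-deep rows therefore has variance $o(1)$, and the same holds for columns. A cell whose sneak path has more than $r$ reverse arcs lies in an $r$-deep row and an $r$-deep column. As in (\ref{eq:paths}), the expected fraction of cells with a shorter sneak path is at most $q\sum_{k\le r}c^k\to0$. Taking $r$ large proves the lemma. \myQED

Let $\Sigma$ consist of the set of failed edges and all entries of $X$ in the lines that meet them. The expected number of these lines is at most $2N^2q\mu=2\sqrt cL=o(N)$. By P2, $\Sigma$ determines all sneak paths. Let $\mathcal S$ be the set of cells that lie outside these lines and have no sneak path. Given $\Sigma$, the entries of $X$ on $\mathcal S$ are i.i.d. Bernoulli$(q')$, where $q'=q(1-\mu)/(1-q\mu)\le q$ and $q'/q\to1$. Moreover, $B=X$ on $\mathcal S$. If $J$ is the number of ones in $\mathcal S$, it follows that $P_{B|\Sigma}(B|\Sigma)\le q^J$.

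Put $\ell=Nd\log L$ and take $0<a'<a<\sqrt c\,(1-\theta(c)^2)$. Since $N^2q=\sqrt c\,Nd\to\infty$, Lemma~\ref{lem:rate} and Chebyshev's inequality show that $q^J\le e^{-a\ell}$ with probability tending to one. At most $e^{a'\ell}$ arrays $b$ have $P_B(b)\ge e^{-a'\ell}$. Conditioning on $\Sigma$, we get
\[
\Pr\bigl(P_B(B)\ge e^{-a'\ell}\bigr)\le o(1)+e^{a'\ell}e^{-a\ell}\to0.
\]
Given $X$, the output depends only on which edges fail, so $H(B|X)\le N^2q\log2=o(\ell)$. By Markov's inequality, $\ell^{-1}\log P_{B|X}(B|X)\to0$ in probability. Choosing the optimal $c$ in (\ref{eq:kappac}), we conclude that the information density $\imath=\log\bigl(P_{B|X}(B|X)/P_B(B)\bigr)$ satisfies
\[
\Pr\bigl(\imath\le(\kappa-\epsilon)\ell\bigr)\to0\qquad\text{for every }\epsilon>0.
\]
By Feinstein's lemma \cite{VH}, for every $M$ and $t>0$ there is a code of size $M$ with error probability at most $\Pr(\imath\le\log M+t)+e^{-t}$. This gives single-array codes with $\log M=(\kappa-o(1))\ell$ and vanishing error probability. Fano's inequality then gives $\mathcal C(N,\mu)\ge(\kappa-o(1))\ell$. \myQED

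\section{Monomer--Dimer Analysis\\ (Converse in Theorem~\ref{thm:sharp})}\label{sec:conv}

We split the data array into three parts. The first contains few needed edges, the second has little entropy, and the third is of the following kind.

\begin{definition}
A bipartite graph on the $2N$ lines is \emph{$(D,\eta)$-spread} if its degrees are at most $Dd$, and any row and any column are joined by at most $\eta d^2$ walks of length 3.
\end{definition}

\begin{lemma}[Sharp Bound on Exposed Edges]\label{lem:main}
For every $D\ge1$ and $\epsilon>0$ there is $\eta>0$ such that, for all $N$ and $\mu$, a data array that is $(D,\eta)$-spread has at most $(\kappa+\epsilon)Nd$ exposed edges in expectation.
\end{lemma}

We first deduce the converse from this lemma, and then prove the lemma.

\subsection{Reduction to Spread Arrays}

Fix $\epsilon\in(0,1)$, put $D=14\epsilon^{-7}$, and take $\eta$ from Lemma~\ref{lem:main}. We may assume $\mu\le\epsilon^6$. The graphs $G$, $G_1$, and $G_2$ below are deterministic functions of $x$.

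\emph{Step 1: bounding the degrees.} Write $p_e=p_e(\mu,\epsilon^2)$. The union of two independent samples of failed and retained edges with parameters $(\mu/2,\epsilon^2/2)$ is dominated by one sample with parameters $(\mu,\epsilon^2)$. Hence $p_e\le p_e(\mu/2,\epsilon^2/2)^2$, and Lemma~\ref{lem:count} gives
\[
\sum_{e\in x}\sqrt{p_e}\le14Nd/\epsilon.
\]
Discard the edges with $p_e\le\epsilon^4$. Their $p_e$ sum to at most $14\epsilon Nd$, and at most $14Nd/\epsilon^3$ edges remain. At most $\epsilon^4N$ rows and $\epsilon^4N$ columns contain more than $Dd$ remaining edges. Discard the edges in these lines too. By Lemma~\ref{lem:count} with $\alpha=\epsilon^4$, their $p_e$ sum to at most $14\epsilon Nd$. The graph $G$ that is left has degrees at most $Dd$. By (\ref{eq:needed}), the expected number of needed edges of $x$ outside $G$ is at most
\begin{equation}
\int_0^{\epsilon^2}\frac{7Nd}{\sqrt s}\,ds+28\epsilon Nd=42\epsilon Nd.\label{eq:outside}
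\end{equation}

\emph{Step 2: removing clusters.} Start from $G$. While some row $m$ and column $n$ are joined by more than $\eta d^2$ walks of length 3, delete all edges between the neighbors of $m$ and the neighbors of $n$. Let $G_1$ be the set of deleted edges. Then $G_2=G\setminus G_1$ is $(D,\eta)$-spread.

Each round deletes more than $\eta d^2$ edges, so there are at most $DL/\eta$ rounds. The edges deleted in one round lie in at most $Dd$ rows and $Dd$ columns. Counting the possible values of $G_1$, we get, for every input distribution,
\begin{equation}
H(G_1)\le\frac{DL}{\eta}\bigl(2Dd\log(N+1)+D^2d^2\bigr)=O(N\log N+Nd)=o(Nd\log L).\label{eq:G1}
\end{equation}
The last step uses $\log N=\log L+\log d$ and $d,L\to\infty$.

\emph{Step 3: describing the output.} Let $A$ be the union of
\begin{itemize}
\item[a)] the edges of $G_2$ that share a line with a failed edge of $G_2$;
\item[b)] the edges of $G_2$ that have no sneak path within $G_2$;
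\item[c)] the needed edges of $x$ outside $G$.
\end{itemize}
By P2, a sneak path within $G_2$ uses only edges of type a). So $\mathcal D(F,A\cup G_1)$ generates every edge of $G$. By induction on the label, it also generates the edges outside $G$. Thus $B$ is a function of $(F,G_1,A)$.

The expected number of edges of type a) is at most $DNd\cdot\mu\cdot2Dd=2D^2N=o(Nd)$. Types b) and c) are bounded by Lemma~\ref{lem:main} and (\ref{eq:outside}). From (\ref{eq:sparse}) and (\ref{eq:G1}) we obtain, uniformly in $P_X$,
\[
I(X;B)\le H(F)+H(G_1)+H(A)\le(\kappa+43\epsilon+o(1))Nd\log L.
\]
Since $\epsilon$ is arbitrary, Theorem~\ref{thm:sharp} follows once Lemma~\ref{lem:main} is proved.

\subsection{An Area Theorem}

From now on, $G$ is a graph on the $2N$ lines with degrees at most $Dd$, and $v\sim w$ means that lines $v$ and $w$ are adjacent in $G$. By Lemma~\ref{lem:cycle}, an exposed failed edge can be recognized from the degree vector of the failed edges. We show that a little noise in this vector changes such inferences only slightly. The noise then makes a local analysis possible.

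Let $\delta_0\in(0,1/2]$, $h=\delta_0\sqrt\mu$, and $\nu\in[\mu/2,\mu]$. Take independent Poisson variables $S_e$ of mean $\nu$ for the edges and $g_v$ of mean $h$ for the lines. Put
\[
V=\partial S,\qquad U=V+g.
\]
For a vector $U$ of nonnegative integers, write $|U|=\sum_vU_v$ and $U!=\prod_vU_v!$. Let $U\pm v$ be $U$ with its $v$-th entry changed by $\pm1$. Let $G[U]$ be the graph with $U_v$ \emph{points} on each line $v$, two points being adjacent when their lines are. Define the monomer--dimer partition function
\[
\Xi(U)=\sum_{\mathcal M}\nu^{|\mathcal M|}h^{|U|-2|\mathcal M|},
\]
where $\mathcal M$ ranges over the matchings of $G[U]$. Let $\Xi_0(U)$ be the same sum over perfect matchings only.

If $\partial S+g=U$, exactly $U!/(S!\,g!)$ matchings of $G[U]$ project to the multiset $S$. So the laws of $U$ and $V$ are proportional to $\Xi(U)/U!$ and $\Xi_0(V)/V!$, respectively. Given $U$, the multiset $S$ is distributed as the projection of a matching drawn with the weights above. Shifting the index of summation gives, for $f\ge0$,
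\begin{equation}
\E\bigl[U_vf(U)\bigr]=\E\left[\frac{\Xi(U+v)}{\Xi(U)}f(U+v)\right].\label{eq:shift}
\end{equation}
For an edge $e=(m,n)$, define
\[
\rho_e=\frac{\Xi(U+m+n)}{\nu\,\Xi(U)},\qquad\rho_e^0=\frac{\Xi_0(V+m+n)}{\nu\,\Xi_0(V)}.
\]

Regard the edges of $S$ as failed. Suppose that $e$ is exposed and $V_m=V_n=0$. Lemma~\ref{lem:cycle}, applied to $S+e$, shows that every perfect matching of $G[V+m+n]$ joins the two added points. Hence $\rho^0_e=1$. Since $\Pr(S_e>0)\le\mu$, property P3 gives, for the true SF pattern,
\begin{equation}
\Pr(e\text{ is exposed})\le\Pr(\rho_e^0=1)+\Pr(V_m+V_n>0)\le\Pr(\rho_e^0=1)+2D/d.\label{eq:exposed}
\end{equation}

\begin{lemma}[Area Theorem]\label{lem:area}
For every $D\ge1$, $\beta\in(0,1/2)$, and $\xi>0$ there is $\delta_0$ with the following property. For every $N$, $\mu$, and $G$, some $\nu\in[(1-\beta)\mu,\mu]$ satisfies
\[
\sum_{e\in G}\Pr\bigl(\rho_e^0=1,\ \rho_e\ge1+\xi\bigr)\le\beta Nd.
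\]
\end{lemma}

\emph{Proof:} Keep $h$ fixed and consider
\[
\Psi(\nu)=\E\log\frac{\Xi(U)}{h^{|g|}\,\Xi_0(V)}.
\]
The ratio is at least 1, so $\Psi\ge0$. The conditional law of $g$ given $U$ is $\prod_v\binom{U_v}{g_v}\cdot h^{|g|}\Xi_0(U-g)/\Xi(U)$. Therefore
\[
\E\left[\delta_0^{|g|}\frac{\Xi(U)}{h^{|g|}\Xi_0(V)}\,\middle|\,U\right]\le(1+\delta_0)^{|U|}.
\]
We have $\E|U|\le2L(D+1)$ and $\E|g|=2L\delta_0$. By Jensen's inequality,
\begin{equation}
0\le\Psi(\nu)\le2L\delta_0\bigl(D+1+\log(1/\delta_0)\bigr).\label{eq:psi}
\end{equation}

Next we differentiate, using the Poisson identity
\[
\frac{d}{d\nu}\E f(\nu,S)=\E\,\partial_\nu f(\nu,S)+\sum_e\E\bigl[f(\nu,S+e)-f(\nu,S)\bigr].
\]
It applies because $G$ is finite and the functions involved grow at most polynomially. The terms with $\partial_\nu$ cancel in expectation, since $\nu\partial_\nu\log\Xi(U)=\E[\,|S|\mid U]$ and $\nu\partial_\nu\log\Xi_0(V)=|S|$. Hence $\Psi'(\nu)=-\sum_e\E\log r_e$, where $r_e=\rho_e^0/\rho_e$.

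Shift the index of summation from $V$ to $V+m+n$, and then use $V\le U$ and (\ref{eq:shift}) twice. This gives
\[
\E r_e\le\E\left[V_mV_n\frac{\Xi(U-m-n)}{\Xi(U)}\right]\le\E\left[U_mU_n\frac{\Xi(U-m-n)}{\Xi(U)}\right]=1.
\]
The first step is an inequality because the shifted sum omits the vectors with $\Xi_0(V-m-n)=0$. The function $r-1-\log r$ is nonnegative, and for $r\le1/(1+\xi)$ it is at least $\zeta=\log(1+\xi)-\xi/(1+\xi)>0$. Thus
\[
\Psi'(\nu)\ge\sum_e\E[r_e-1-\log r_e]\ge\zeta\sum_e\Pr\bigl(\rho_e^0=1,\ \rho_e\ge1+\xi\bigr).
\]
By (\ref{eq:psi}) and the mean value theorem, some $\nu$ in the stated interval has $\Psi'(\nu)\le2Nd\,\delta_0(D+1+\log(1/\delta_0))/\beta$. For small $\delta_0$ this is at most $\zeta\beta Nd$. \myQED

\subsection{Local Analysis and Proof of Lemma~\ref{lem:main}}

Put $\delta=h/\sqrt\nu\in[\delta_0,1]$ and
\[
a_v(U)=\frac{\Xi(U+v)}{\sqrt\nu\,\Xi(U)}.
\]
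The added point is either unmatched or matched to one of its neighbors, so
\begin{equation}
a_v(U)=\delta+\sum_{w\sim v}\frac{U_w}{a_w(U-w)},\label{eq:rec}
\end{equation}
where terms with $U_w=0$ are omitted. Write $a_v=a_v(U)$ and $a_v'=a_v(U')$, where $U'$ is an independent copy of $U$. By (\ref{eq:rec}) and (\ref{eq:shift}),
\begin{equation}
a_v\ge\delta_0,\qquad\E a_v=\E U_v/\sqrt\nu\le D+1.\label{eq:mean}
\end{equation}

We need two more lemmas, which are proved in the appendices. The first says that adjacent lines decouple in a spread graph. The second is deterministic, and it is the reason that no nonuniform input beats the i.i.d. one.

\begin{lemma}[Decoupling]\label{lem:local}
Fix $D$ and $\delta_0$, and let $\eta\to0$. Uniformly over $N$, $\mu$, $\nu$, all $(D,\eta)$-spread graphs, and all adjacent lines $v,w$:
\begin{itemize}
\item[i)] $a_v(U+w)-a_v-1/a_w\to0$ in probability;
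\item[ii)] $\E f(a_v,a_w)-\E f(a_v,a_w')\to0$, uniformly over functions $f$ on $[\delta_0,\infty)^2$ with a given bound and Lipschitz constant.
\end{itemize}
\end{lemma}

\begin{lemma}[Extremal Inequality]\label{lem:ext}
Let $G$ be a bipartite graph on $2N$ lines and let $\lambda>0$. Suppose that numbers $\theta_v\in(0,1)$ satisfy
\[
\lambda^2\sum_{w\sim v}\sum_{u\sim w}\theta_u\le-\log(1-\theta_v)\qquad\text{for every line }v.
\]
Then $\sum_{(m,n)\in G}(1-\theta_m\theta_n)\le\kappa N/\lambda$.
\end{lemma}

\emph{Proof of Lemma~\ref{lem:main}:} Let $G$ be the data array. Fix $\beta\in(0,1/2)$ and put
\[
\bar a=\frac{D+1}{\beta},\qquad\tau=\frac{2\bar a}{\beta}\log\frac1\beta,\qquad\xi=\frac{\beta^2}{2\tau^2}.
\]
Take $\delta_0$ and then $\nu$ from Lemma~\ref{lem:area}. Below, $o(1)$ refers to $\eta\to0$ with $D$, $\beta$, and $\delta_0$ fixed, and is uniform in everything else. We may assume that $G$ has an edge. Its two lines are joined by a walk of length 3, so $\eta d^2\ge1$ and $1/d=o(1)$. Define
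\[
\Lambda_v(t)=\E e^{-ta_v},\qquad\theta_v=1-\Lambda_v(\tau)\in(0,1).
\]
We verify the hypothesis of Lemma~\ref{lem:ext} for these numbers.

Let $f\ge0$ be bounded and Lipschitz on $[\delta_0,\infty)$. By (\ref{eq:rec}), (\ref{eq:shift}), and Lemma~\ref{lem:local},
\begin{equation}
\E[a_vf(a_v)]\ge\sqrt\nu\sum_{w\sim v}\E f\bigl(a_v(U+w)\bigr)\ge\sqrt\nu\sum_{w\sim v}\E f\bigl(a_v+1/a_w'\bigr)-o(1).\label{eq:stein}
\end{equation}
The errors add up to $o(1)$ because $\sqrt\nu\deg v\le D$. Let $t\in[0,\tau]$. Apply (\ref{eq:stein}) at $v$ with $f(a)=e^{-ta}$, and at $w$ with $f(a)=a^{-1}e^{-t/a}$. With $\omega_{wu}=1/(a_w+1/a_u')$, the results are
\begin{align*}
-\Lambda_v'(t)&\ge\Lambda_v(t)\sqrt\nu\sum_{w\sim v}\E e^{-t/a_w}-o(1),\\
\E e^{-t/a_w}&\ge\sqrt\nu\sum_{u\sim w}\E\bigl[\omega_{wu}e^{-t\omega_{wu}}\bigr]-o(1).
\end{align*}
By (\ref{eq:mean}) and Jensen's inequality, $\Lambda_v(t)\ge e^{-\tau(D+1)}$. Substitute the second inequality into the first, divide by $\Lambda_v(t)$, and integrate over $[0,\tau]$:
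\begin{equation}
-\log(1-\theta_v)\ge\nu\sum_{w\sim v}\sum_{u\sim w}\E\bigl[1-e^{-\tau\omega_{wu}}\bigr]-o(1).\label{eq:int}
\end{equation}

The event $a_w\le\bar a$ has probability at least $1-\beta$ and is independent of $a'_u$. On this event there are two cases. If $a_u'\le\beta/\bar a$, then $\omega_{wu}\ge(1-\beta)a_u'$. Otherwise $\omega_{wu}\ge\beta/(2\bar a)$, so that $e^{-\tau\omega_{wu}}\le\beta$. Using concavity in the first case, we get in both cases
\[
1-e^{-\tau\omega_{wu}}\ge(1-\beta)\bigl(1-e^{-\tau a_u'}\bigr).
\]
The expectation in (\ref{eq:int}) is therefore at least $(1-\beta)^2\theta_u$. The left side of (\ref{eq:int}) is at least $\tau\delta_0$, so for small $\eta$ the error term can be absorbed into a further factor $1-\beta$. Since $\nu\ge(1-\beta)\mu$, the hypothesis of Lemma~\ref{lem:ext} holds with $\lambda=(1-\beta)^2\sqrt\mu$. Hence
\begin{equation}
\sum_{(m,n)\in G}(1-\theta_m\theta_n)\le\frac{\kappa Nd}{(1-\beta)^2}.\label{eq:mf}
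\end{equation}

For $e=(m,n)$ we have $\rho_e=a_n\,a_m(U+n)$. By Lemma~\ref{lem:local}\,i) and (\ref{eq:mean}), $\rho_e-1-a_ma_n\to0$ in probability. Using also Lemma~\ref{lem:local}\,ii), we obtain
\begin{align*}
\Pr(\rho_e\ge1+\xi)&\ge\Pr\bigl(a_m\ge\beta/\tau,\ a_n\ge\beta/\tau\bigr)-o(1)\\
&\ge\E\bigl[(1-e^{-\tau a_m})(1-e^{-\tau a_n})\bigr]-\beta-o(1)\\
&\ge\theta_m\theta_n-\beta-o(1).
\end{align*}
With (\ref{eq:exposed}), this gives
\[
\Pr(e\text{ is exposed})\le1-\theta_m\theta_n+\beta+\Pr\bigl(\rho_e^0=1,\ \rho_e\ge1+\xi\bigr)+o(1).
\]
Sum over the at most $DNd$ edges, and apply (\ref{eq:mf}) and Lemma~\ref{lem:area}. The expected number of exposed edges is at most
\[
\left(\frac{\kappa}{(1-\beta)^2}+\beta D+\beta+o(1)\right)Nd.
\]
Choosing first $\beta$ and then $\eta$ small proves the lemma, and with it Theorem~\ref{thm:sharp}. \myQED

\section{Concluding Remarks}\label{sec:end}

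We have determined the first-order capacity of a hard-read crossbar with independent selector failures, with no restriction on the input or on the length of sneak paths. The capacity per cell is governed by the mean number of SFs, and it is attained by i.i.d. data slightly above the percolation threshold. For soft reading, the same analysis gives the limiting capacity per cell over all inputs.

The constant $\kappa$ is the limit for reliable selectors. Because Theorem~\ref{thm:sharp} allows $\mu$ to vanish arbitrarily slowly, the ratio $\mathcal C(N,\mu)/(Nd\log L)$ is close to $\kappa$ for every small fixed $\mu$ and all large $N$. At $\mu=1$ the ratio tends to 2 \cite{Sot}. We have not determined its exact limit for fixed $0<\mu<1$.

As in \cite{SCLI}, the readback in our model records whether a sneak path exists and ignores how many there are. It also ignores their resistance. The capacity of the analog network with superposed paths and line resistance remains open, as does the exact capacity of the truncated model in Example~\ref{ex:trunc}.

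\appendices

\section{Proof of Lemma~\ref{lem:local}}

Let $(S',g')$ be the independent copy of $(S,g)$ that produces $U'$, and put $\hat U=U+U'$. Call each unit of $S+S'$ or of $g+g'$ an \emph{item}. An item supplies either two adjacent points or one point of $G[\hat U]$.

For any lines $v_1,\ldots,v_k$, not necessarily distinct, the expected number of $k$-tuples of distinct points of $\hat U$ on these lines is at most
\begin{equation}
A_kd^{-k},\qquad A_k=(4D+4)^kk^{k/2}.\label{eq:mom}
\end{equation}
To see this, specify which pairs of points come from a common item. There are at most $2^kk^{k/2}$ ways to do so. For each, the factorial moments of independent Poisson variables give a product. Each pair contributes at most $2\nu\le2/d^2$, and each other point contributes at most $2(h+\nu Dd)\le2(D+1)/d$.

Add one extra point on $v$ and one on $w$, and fix an even integer $r\ge2$. Paths in this appendix are undirected and have distinct points. Define two events.
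\begin{itemize}
\item $\mathbb E_1$: the extra points are joined by a path of length between 3 and $2r+1$.
\item $\mathbb E_2$: some path of length at most $r$, starting at an extra point and continuing in $\hat U$, ends at a point with at least $2r$ neighbors in $\hat U$ off the path.
\end{itemize}
For $k\ge3$, the graph $G$ has at most $(Dd)^{k-3}\eta d^2$ walks of length $k$ from $v$ to $w$. By (\ref{eq:mom}),
\[
\Pr(\mathbb E_1)\le\eta\sum_{k=3}^{2r+1}D^{k-3}A_{k-1},\qquad
\Pr(\mathbb E_2)\le\frac{2(r+1)D^{3r}A_{3r}}{(2r)!}.
\]
The first bound vanishes as $\eta\to0$ with $r$ fixed. The second is $e^{O(r)}r^{-r/2}$, which vanishes as $r\to\infty$.

\emph{Truncation.} Iterating (\ref{eq:rec}) shows that $a_v(U)$ is the root value of the tree of paths in $G[U+v]$ that start at the extra point. In this tree, a node whose children have values $a_1,a_2,\ldots$ has value $\delta+\sum_i1/a_i$. Let $a_v^{(r)}(U)$ be the root value when the tree is cut at depth $r$ and the nodes at that depth are given the value $\delta$.

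Outside $\mathbb E_2$, each node of depth at most $r$ has at most $\Delta=2r$ children, so its value lies in $[\delta,\delta+\Delta/\delta]$. Regard the logarithm of a node's value as a function of the logarithms of its grandchildren's values. With $s=\sum_i1/a_i$, the $\ell^1$ norm of its gradient is
\[
\frac1{\delta+s}\sum_i\frac1{a_i}\Bigl(1-\frac{\delta}{a_i}\Bigr)\le\frac{s-\delta s^2/\Delta}{\delta+s}=1-\delta\,\frac{1+s^2/\Delta}{\delta+s}\le1-\frac{\delta_0}{2\sqrt\Delta}.
\]
The first inequality is Cauchy--Schwarz, and the last uses $1+s\le2\sqrt\Delta\,(1+s^2/\Delta)$. Applying this contraction $r/2$ times gives, outside $\mathbb E_2$,
\begin{equation}
\bigl|a_v(U)-a_v^{(r)}(U)\bigr|\le\epsilon_r:=\Bigl(1+\frac{\Delta}{\delta_0}\Bigr)\Bigl(1-\frac{\delta_0}{2\sqrt\Delta}\Bigr)^{r/2}\log\Bigl(1+\frac{\Delta}{\delta_0^2}\Bigr).\label{eq:trunc}
\end{equation}
Here $\epsilon_r\to0$ as $r\to\infty$. The same bound holds with $w$ in place of $v$, and with $U'$ in place of $U$.

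\emph{Part i).} The quantity $a_v(U+w)-1/a_w(U)$ is the root value of the tree of paths from $v$ in $G[U+v+w]$, after deleting the branch that starts with the edge between the two extra points. Outside $\mathbb E_1$, this tree agrees with the tree of $a_v(U)$ down to depth $r+1$. Outside $\mathbb E_1\cup\mathbb E_2$, both root values are therefore within $\epsilon_r$ of $a_v^{(r)}(U)$. Let $\eta\to0$ and then $r\to\infty$.

\emph{Part ii).} Condition on the collection of all items. Each item belongs to $(S,g)$ or to $(S',g')$ according to an independent fair coin. Let $\mathcal I_v$ be the set of items that have a point within distance $r$ of the extra point in $G[\hat U+v]$, and define $\mathcal I_w$ likewise. The truncated values at $v$ depend only on the coins of $\mathcal I_v$, and those at $w$ only on the coins of $\mathcal I_w$.

A common item would give a path between the extra points with at least one interior point and length at most $2r+1$. Its length is odd, since $v$ and $w$ are adjacent in a bipartite graph. So $\mathcal I_v$ and $\mathcal I_w$ are disjoint outside $\mathbb E_1$. Reversing the coins of $\mathcal I_w$ then shows that
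\[
\bigl(a_v^{(r)}(U),a_w^{(r)}(U)\bigr)\qquad\text{and}\qquad\bigl(a_v^{(r)}(U),a_w^{(r)}(U')\bigr)
\]
have the same conditional law. Apply (\ref{eq:trunc}), and let $\eta\to0$ and then $r\to\infty$. \myQED

\section{Proof of Lemma~\ref{lem:ext}}

The argument is a variant of the Schur test, in which each line mixes two test vectors. Isolated lines may be ignored. Put
\[
c_v=1-\theta_v^2,\qquad y_v=\frac\lambda\kappa\sum_{w\sim v}\theta_w.
\]
By (\ref{eq:kappa}), $-\log(1-\theta_v)\le\kappa^2\theta_v/c_v^2$. The hypothesis therefore gives $\frac\lambda\kappa\sum_{w\sim v}y_w\le\theta_v/c_v^2$. For an ordered pair of adjacent lines, define
\[
\alpha_{vw}=f_v\frac{c_v^2y_w}{\theta_v}+(1-f_v)\frac{\theta_w}{y_v},\qquad\text{where}\quad f_v=\frac{c_vy_v}{c_vy_v+\theta_v}.
\]
Then $\sum_{w\sim v}\alpha_{vw}\le\kappa/\lambda$ for every $v$. Summing over the $2N$ lines, we see that it suffices to prove
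\begin{equation}
\alpha_{vw}+\alpha_{wv}\ge2(1-\theta_v\theta_w).\label{eq:pointwise}
\end{equation}

Put $P=c_vy_w/\theta_v$, $Q=c_wy_v/\theta_w$, and $z=\theta_w/(\theta_v+\theta_w)$. In these terms,
\[
\alpha_{vw}=f_vc_vP+(1-f_v)\frac{c_w}{Q},\qquad f_v=\frac{zc_vQ}{zc_vQ+(1-z)c_w}.
\]
Since $f_vP\ge2z\sqrt P-z^2/f_v$, we have
\begin{align*}
\alpha_{vw}-zc_v(2\sqrt P-1)-(1-z)\frac{c_w}{Q}&\ge(z-f_v)\Bigl(\frac{c_w}{Q}-\frac{zc_v}{f_v}\Bigr)\\
&=\frac{z^2(1-z)(c_w-c_vQ)^2}{Q\,\bigl(zc_vQ+(1-z)c_w\bigr)}\ge0.
\end{align*}
Exchanging $v$ and $w$ exchanges $P$ with $Q$ and $z$ with $1-z$. Adding the two resulting bounds gives
\[
\alpha_{vw}+\alpha_{wv}\ge zc_v\Bigl(2\sqrt P+\frac1P-1\Bigr)+(1-z)c_w\Bigl(2\sqrt Q+\frac1Q-1\Bigr).
\]
Each large parenthesis is at least 2 by the inequality of arithmetic and geometric means. Finally, $zc_v+(1-z)c_w=1-\theta_v\theta_w$, which proves (\ref{eq:pointwise}). \myQED

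\end{document}
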